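\documentclass[10pt,twocolumn,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{bm}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Exact Weyl Nodes in Bose Polarons and Their Landau Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Weyl nodes predicted by mean-field theory for a $p$-wave Bose polaron can survive the coupling to gapless phonons to all orders. In a two-channel Bogoliubov model, we prove that a change of angular momentum between subsonic polaron states forces an exact degeneracy and fixes its monopole charge, at any coupling. For weak fluctuations, a mean-field node persists if an explicit velocity lies below the speed of sound, and is lost in the phonon continuum if it lies above. For heavy impurities, an exact crossing exists at arbitrary Feshbach coupling. A resonance with $\ell_z=m$ yields charge $\pm m$. The nodes are overtilted, which reduces the previously predicted Hall conductivity by a factor set by the mass ratio.
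\end{abstract}
\maketitle

{\it Introduction}---
Weyl nodes are monopoles of Berry curvature and govern anomalous transport in many quantum systems~\cite{Armitage,Xiao}. Ultracold gases allow one to ask how such objects behave when interactions are varied through a Feshbach resonance~\cite{Chin}. A simple setting is the Bose polaron, a single impurity dressed by the excitations of a condensate~\cite{Grusdt}.

Following earlier studies of $p$-wave polarons~\cite{Levinsen12,Tajima25}, Tajima, Nakano, and Iida found that a resonance with $\ell_z=+1$ produces two Weyl nodes in the polaron dispersion~\cite{TNI}. They replaced the boson field by its condensate value, which reduces the problem to a $2\times2$ matrix. A real condensate also has gapless phonons. No gap then separates the node from the continuum, and soft phonons carry angular momentum at arbitrarily small cost. The usual arguments for the stability of a level crossing do not apply.

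Related problems have been treated without a gap. Hinrichs and Lampart proved that the single-channel Bose polaron has a ground state at subsonic momenta~\cite{HL}. Hiroshima and Spohn established the twofold spin degeneracy of an electron dressed by photons~\cite{HS}. Henriet {\it et al.} found that the Chern number of a localized spin withstands an Ohmic bath~\cite{Henriet}. To our knowledge, it has remained open whether the nodes of Ref.~\cite{TNI} exist beyond mean field.

In this Letter, we answer this question with any number of phonons retained. Theorem~\ref{t1} gives the topology at any coupling in terms of Landau's criterion for the dressed dispersion. Theorem~\ref{t2} determines which mean-field nodes survive weak fluctuations. Theorem~\ref{t3} establishes an exact crossing for heavy impurities at arbitrary Feshbach coupling. We then discuss Hall transport and correct the conductivity quoted in Ref.~\cite{TNI}.

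{\it Theoretical model for resonant Bose polarons}---
We set $\hbar=1$ and write $\int_{\bm k}=\int d^3k/(2\pi)^3$. An impurity $c$ and a boson $b$ combine into a molecule $A$ with $\ell_z=m\ge1$. The masses are $M_c$, $M_b$, and $M_A=M_b+M_c$, and $\alpha=M_b/M_A$. At relative momentum $\bm q$, the conversion amplitude is
\begin{equation}
\Gamma(\bm q)=g\,(q_x-iq_y)^m\mathcal F(\bm q),
\end{equation}
where $g\neq0$ and the form factor $\mathcal F$ is real, smooth, axially symmetric, and compactly supported. A condensate of density $n_0$ gives the mean-field Hamiltonian
\begin{equation}
h(\bm p)=\begin{pmatrix}p^2/2M_c&\Delta^*(\bm p)\\ \Delta(\bm p)&p^2/2M_A+\delta\end{pmatrix}
\label{h}
\end{equation}
in the basis $|c\rangle,|A\rangle$. Here $\Delta(\bm p)=\sqrt{n_0}\,\Gamma(\alpha\bm p)$, and $\delta$ is the molecular energy measured from the boson chemical potential $\mu_b$. For $m=1$ and $\mathcal F\to1$, this is the model of Ref.~\cite{TNI}, up to the sign convention for $\ell_z$. For $\delta>0$ it has nodes at $\bm p_\chi=(0,0,\chi p_{\rm W})$, $\chi=\pm1$, with
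\begin{equation}
p_{\rm W}^2=2M_cM_A\delta/M_b,\qquad E_{\rm W}=p_{\rm W}^2/2M_c .
\end{equation}

The fluctuating part of the boson field is $u_k^+\beta_{\bm k}-u_k^-\beta^\dag_{-\bm k}$. The phonons $\beta_{\bm k}$ have energy $\omega_k=[c_s^2k^2+(k^2/2M_b)^2]^{1/2}$, with $\mu_b=M_bc_s^2$ and $u_k^+\pm u_k^-=(2M_b\omega_k/k^2)^{\pm1/2}$. Direct substitution gives a vertex that diverges as $k^{-1/2}$. Its divergent part is a uniform rotation of the condensate phase, which the untruncated Hamiltonian allows one to absorb into the molecular field.

To retain this invariance, we follow Popov~\cite{Popov} and remove the long-wavelength phase before linearizing. This is done by the unitary operator $\exp[n_A\int_{\bm k}s_k(\beta_{\bm k}e^{i\bm k\cdot\bm r}-{\rm h.c.})]$, where $\bm r$ is the particle position, $n_A=|A\rangle\langle A|$, and
\begin{equation}
s_k=\eta(\bm k/k_\theta)\,(u_k^++u_k^-)/(2\sqrt{n_0}).
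\end{equation}
The cutoff $0\le\eta\le1$ is smooth and radial, equals one near the origin, and vanishes outside the unit ball. We take $k_\theta>0$.

To first order in the fluctuations, the Hamiltonian at total momentum $\bm P$~\cite{LLP} becomes
\begin{equation}
H(\bm P)=H_f+h(\hat{\bm p})+\int_{\bm k}\big[\beta^\dag_{\bm k}W_{\bm k}(\hat{\bm p})+{\rm h.c.}\big].
\label{H}
\end{equation}
Here $\hat{\bm p}=\bm P-\bm P_f$, and $H_f$, $\bm P_f$, and $N$ denote the energy, momentum, and number of phonons. With an ultraviolet cutoff $\Lambda$, the emission vertex is
\begin{align}
W_{\bm k}(\bm p)={}&\eta(\alpha\bm p/\Lambda)\Big\{u_k^+\Gamma^*(\alpha\bm p-\bm k)|c\rangle\langle A|\nonumber\\
&-u_k^-\Gamma(\alpha\bm p+(1-\alpha)\bm k)|A\rangle\langle c|\nonumber\\
&+s_k\big[n_Ah(\bm p)-(h(\bm p-\bm k)+\omega_k)n_A\big]\Big\}.
\label{W}
\end{align}
The last line vanishes on shell, so it leaves the lowest-order emission amplitudes unchanged. Equations~\eqref{H} and \eqref{W} define our model. They omit two-phonon vertices and phonon-phonon interactions, and the theorems below involve no further approximation. At fixed $c_s$, $\Delta$, masses, and cutoffs, $W$ is proportional to $\lambda=(M_b^3c_s^3/n_0)^{1/2}$. Mean-field theory is the case $\lambda=0$.

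Two properties of the model are essential. The first is axial symmetry. With $L_z$ the phonon angular momentum, $J=mn_A+L_z$, and $\mathcal R_\phi$ a rotation about the $z$ axis,
\begin{equation}
e^{-i\phi J}H(\bm P)e^{i\phi J}=H(\mathcal R_\phi\bm P).
\label{sym}
\end{equation}
The second is infrared regularity. As $k\to0$, the first two lines in the braces of Eq.~\eqref{W} behave as $s_k[h,n_A]$ and cancel against the third, leaving $O(k^{1/2})$. Thus $W$, its first two $\bm p$ derivatives, and its derivative in the azimuth of $\bm k$ are bounded in norm by a function $w_k=O(\lambda k^{1/2})$ of compact support. Moreover, $W$ is continuous for $\bm k\ne0$ and independent of $\delta$.

Let $\Sigma=\int_{\bm k}w_k^2/\omega_k$. By the Cauchy-Schwarz inequality, the absorption term applied to $\psi$ has norm at most $\Sigma^{1/2}\|H_f^{1/2}\psi\|$. Normal ordering gives the same bound for the emission term, plus $(\int_{\bm k}w_k^2)^{1/2}\|\psi\|$. Hence $H(\bm P)$ is self-adjoint on a domain independent of $\bm P$, and
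\begin{equation}
H(\bm P)\ge\tfrac12H_f+\hat p^2/2\hat M+\delta n_A-B,
\label{apriori}
\end{equation}
where $\hat M={\rm diag}(M_c,M_A)$ and $B=\sup|\Delta|+2\Sigma$. The same estimates show that the velocity $\hat{\bm v}=\nabla_{\bm P}H$ is bounded by the square root of the energy, and that
\begin{equation}
\|[H(\bm P+\bm q)-H(\bm P)-\bm q\cdot\hat{\bm v}]\psi\|\le Cq^2\|(H_f+1)^{1/2}\psi\|.
\label{taylor}
\end{equation}
Throughout, $C$ denotes locally uniform constants.

{\it Landau criterion and exact degeneracies}---
Let $E(\bm P)$ be the bottom of the spectrum of $H(\bm P)$, and let $\mathcal G$ be the corresponding eigenspace. We define
\begin{equation}
v_{\rm L}=\sup_{\bm q\ne0}\frac{E(\bm P)-E(\bm P+\bm q)}{q},\qquad\gamma=1-\frac{v_{\rm L}}{c_s},
\label{vL}
\end{equation}
and call the parameters $(\bm P,\delta,\lambda)$ {\it subsonic} if $v_{\rm L}<c_s$. On the $z$ axis, $J$ is conserved and labels the ground states.

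\begin{theorem}\label{t1}
The following statements hold at any coupling.

(a) The subsonic parameters form an open set, on which $1\le\dim\mathcal G<\infty$. Normalized ground states obey
\begin{equation}
\langle N\rangle\le\int_{\bm k}w_k^2/(\gamma\omega_k)^2 .
\label{N}
\end{equation}
If the parameters converge to a subsonic value, every sequence of normalized ground states has a subsequence converging to a ground state at that value.

(b) Suppose that a path of subsonic parameters, with $\bm P$ on the axis, joins two nondegenerate ground states with different $J$. Then $\mathcal G$ contains states with different $J$ at some point of the path.

(c) Consider a subsonic spheroid of revolution about the axis, in the space of $\bm P$ or of $(P_x,P_y,\delta)$, on which $\dim\mathcal G=1$. The ground state has Chern number
\begin{equation}
\mathcal C=J_{\rm south}-J_{\rm north}.
\label{chern}
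\end{equation}

(d) Let $\Pi$ project onto $\mathcal G$ at a subsonic point. Then $E(\bm P+\bm q)-E(\bm P)$ equals the lowest eigenvalue of $\Pi\,\bm q\cdot\hat{\bm v}\,\Pi$ on $\mathcal G$, up to $o(q)$. As $\bm q\to0$ in a fixed direction, the spectral weight of $H(\bm P+\bm q)-E(\bm P)$ in each eigenvector of this matrix concentrates within $o(q)$ of its eigenvalue.
\end{theorem}

In particular, let $\mathcal G$ be spanned by two states with $J=0$ and $1$ at a point on the axis. Equation~\eqref{sym} then forces
\begin{equation}
\Pi\,\bm q\cdot\hat{\bm v}\,\Pi=\begin{pmatrix}v_0q_z&\zeta_*(q_x+iq_y)\\ \zeta_*(q_x-iq_y)&v_1q_z\end{pmatrix},
\label{weyl}
\end{equation}
where a choice of phase makes $\zeta_*\ge0$. If $v_0\ne v_1$ and $\zeta_*\neq0$, this is a Weyl Hamiltonian for the fully dressed polaron. By (d), both of its cones become sharp at the node, although the upper one lies in the continuum.

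{\it Proof of (a).} We adapt the pull-through and compactness method of Refs.~\cite{Frohlich,GLL,HL}. Add $\epsilon N$ to $H$, with $\epsilon\ge0$, and treat $\epsilon$ as a further parameter.

First, $v_{\rm L}$ is upper semicontinuous in all parameters. By Eq.~\eqref{apriori}, the infimum defining $E$ can locally be restricted to states with bounded $\langle H_f+P_f^2\rangle$. In these states $\langle H\rangle$ is uniformly Lipschitz in $(\bm P,\delta,\lambda)$ and has bounded second derivatives in $\bm P$. Hence $E$ is locally Lipschitz in these variables and $E-CP^2$ is locally concave in $\bm P$. Also, $E$ is concave in $\epsilon$, and it is continuous at $\epsilon=0$ because finite-phonon states form a core.

Denote the quotient in Eq.~\eqref{vL} by $D(\bm q)$. Concavity implies $v_{\rm L}\ge0$ and shows that $D(\bm q)+Cq$ is nondecreasing along rays for $q\le1$. The region $q<r$ therefore contributes at most $Cr$ more than the sphere $q=r$. At large $q$, Eq.~\eqref{apriori} gives $D\le C/q$. On the shell in between, $D$ is jointly continuous. This proves upper semicontinuity, and hence openness.

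Next, at subsonic parameters $H(\bm P-\bm k)+\omega_k+\epsilon-E(\bm P)$ is at least $\gamma\omega_k+\epsilon$. Let $R_{\bm k}$ be its inverse. Commuting $\beta_{\bm k}$ through $H$ and testing against finite-phonon states gives, for almost every $\bm k$,
\begin{equation}
\beta_{\bm k}\psi=-R_{\bm k}W_{\bm k}(\hat{\bm p})\psi+R_{\bm k}\beta_{\bm k}(H-E)\psi
\label{pull}
\end{equation}
for any $\psi$ of bounded spectral support. For a ground state the last term vanishes, which proves Eq.~\eqref{N}.

Now take normalized states $\psi_j$ whose parameters converge to a subsonic value, and suppose that the last term of Eq.~\eqref{pull} tends to zero in $L^2(d^3k)$. We claim that a subsequence converges. The first term is bounded by the square-integrable function $Cw_k/\omega_k$. By the resolvent identity and Eq.~\eqref{taylor}, it is also equicontinuous in $\bm k$ on every shell that avoids the origin.

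Given $\tau>0$, let $Q$ be the finite-rank projector that averages over small cubes covering a sufficiently wide shell. The two properties just noted give $\int_{\bm k}\|(1-Q)\beta_{\bm k}\psi_j\|^2\le\tau$ for large $j$, where $Q$ acts on the variable $\bm k$. This integral is the mean number of phonons outside the range of $Q$. Since $\langle N\rangle$ is bounded, $\psi_j$ lies within $C\sqrt\tau$ of the finite-dimensional space with at most $1/\tau$ phonons, all in the range of $Q$. As $\tau$ is arbitrary, the claim follows. If $\langle H-E\rangle\to0$ along the sequence, the limit is a ground state by lower semicontinuity of the energy.

We apply the claim three times. For fixed small $\epsilon>0$, choose $\psi_j$ with spectral support in $[E,E+1/j]$. The last term of Eq.~\eqref{pull} has $L^2$ norm at most $\epsilon^{-1}\|N^{1/2}(H-E)\psi_j\|$. This tends to zero because $\epsilon N\le H+C$, so a ground state exists. Sending $\epsilon\to0$ along these ground states gives one at $\epsilon=0$. Finally, the claim applies to any sequence of ground states at $\epsilon=0$. In particular, the unit sphere of $\mathcal G$ is compact, so $\dim\mathcal G<\infty$. \hfill$\square$

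Orthonormal ground states have orthonormal limits. Thus $\dim\mathcal G$ near a subsonic point cannot exceed its value at that point, and a nondegenerate ground state varies continuously. Matrix elements of $\hat{\bm v}$ also converge, since $\|\hat{\bm v}\psi_j\|$ is bounded.

{\it Proof of (b) and (c).} Suppose that $J$ takes a single value on $\mathcal G$ at each point of the path. States with different $J$ are orthogonal, so (a) makes this value locally constant. It is then constant, contrary to the assumption.

For (c), we use the familiar relation between monopole charge and rotation eigenvalues~\cite{Fang}. Choose a continuous ground state $\psi(\theta)$ along a meridian. By Eq.~\eqref{sym}, $e^{-i\phi(J-J_{\rm north})}\psi(\theta)$ and $e^{-i\phi(J-J_{\rm south})}\psi(\theta)$ are continuous ground states on the northern and southern halves. The first is $e^{i\phi(J_{\rm north}-J_{\rm south})}$ times the second. This winding gives Eq.~\eqref{chern}, with the sign fixed by the connection $i\langle\psi|\nabla\psi\rangle$ and the outward normal. \hfill$\square$

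{\it Proof of (d).} Trial states from $\mathcal G$ give the upper bound on $E(\bm P+\bm q)$. Conversely, Eq.~\eqref{taylor} shows that a ground state at $\bm P+\bm q$ has energy at least $E(\bm P)+\bm q\cdot\langle\hat{\bm v}\rangle-Cq^2$. By (a) this state approaches $\mathcal G$ as $q\to0$, which gives the lower bound.

For the last statement we use a device from the gapless adiabatic theorem~\cite{AE}. Let $\bm q=q\bm n$, and let $\psi\in\mathcal G$ obey $\Pi\,\bm n\cdot\hat{\bm v}\,\psi=a\psi$. Then $(\bm n\cdot\hat{\bm v}-a)\psi$ is orthogonal to $\mathcal G$. For any $\tau>0$ it therefore lies within $\tau$ of $[H(\bm P)-E(\bm P)]y$ for some vector $y$. Consequently,
\begin{equation}
\|[H(\bm P+\bm q)-E(\bm P)-qa](\psi-qy)\|\le\tau q+C_yq^2 .
\end{equation}
Dividing by $q$, and letting $q\to0$ and then $\tau\to0$, proves the concentration. \hfill$\square$

{\it Fate of the mean-field nodes}---
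Let $e(\bm p)$ be the lower eigenvalue of $h(\bm p)$. We assume $\delta>0$ and $\mathcal F(\alpha\bm p_\chi)\ne0$, and define
\begin{equation}
v_{\rm W}=\sup_{\bm q\neq0}\,[E_{\rm W}-e(\bm p_\chi+\bm q)]/q .
\end{equation}
We write $v_c=p_{\rm W}/M_c$ and $v_A=p_{\rm W}/M_A$, and $\zeta=\alpha\sqrt{n_0}\,|g\mathcal F(\alpha\bm p_\chi)|$ for $m=1$. The {\it residue} of a state is the weight of its phonon-free component.

\begin{theorem}\label{t2}
If $v_{\rm W}\neq c_s$, there are a ball around $\bm p_\chi$ and a number $\lambda_0>0$ such that the following holds for $\lambda<\lambda_0$.

(a) If $v_{\rm W}<c_s$, the ground state is degenerate at exactly one point of the axis in the ball, located at $\bm p_\chi+O(\lambda^2)$. There $\mathcal G$ is spanned by two states with $J=0$ and $m$, each of residue $1-O(\lambda^2)$. The Chern number on the boundary of the ball is $-\chi m$. For $m=1$ the ball contains no other degeneracy, and Eq.~\eqref{weyl} holds with $(v_0,v_1,\zeta_*)\to(\chi v_c,\chi v_A,\zeta)$ as $\lambda\to0$.

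(b) If $v_{\rm W}>c_s$, then $e(\bm P)-E(\bm P)$ exceeds a positive constant independent of $\lambda$ throughout the ball. Any ground state there has residue $O(\lambda^2)$.
\end{theorem}

{\it Proof.} For (a), set $\lambda=0$ and use $H_f\ge c_s|\bm P_f|$ to obtain
\begin{equation}
H(\bm p_\chi+\bm q)\ge E_{\rm W}-v_{\rm W}q+(1-v_{\rm W}/c_s)H_f .
\end{equation}
The node is thus subsonic, and $\mathcal G$ is spanned by $|c\rangle$ and $|A\rangle$ without phonons. By Theorem~\ref{t1}(a), in a small ball and for small $\lambda$, all points are subsonic, $\dim\mathcal G\le2$, and $\langle N\rangle=O(\lambda^2)$. Given $\tau>0$, we may further arrange that at every degenerate point the eigenvalues of $\Pi\,\bm q\cdot\hat{\bm v}\,\Pi$ lie within $\tau q$ of those of $\bm q\cdot\nabla h(\bm p_\chi)$. Call the latter $a_-\le a_+$.

Suppose that $\bm P$ and $\bm P+\bm q$ are both degenerate. Using the ground states at each point as trial states at the other gives
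\begin{align}
E(\bm P+\bm q)-E(\bm P)&\le a_-+\tau q+Cq^2,\nonumber\\
E(\bm P)-E(\bm P+\bm q)&\le-a_++\tau q+Cq^2 .
\end{align}
Hence $a_+-a_-\le2\tau q+2Cq^2$. But $a_+-a_-=(v_c-v_A)q$ for $\bm q$ along the axis, and for $m=1$ it equals $[(v_c-v_A)^2q_z^2+4\zeta^2q_\perp^2]^{1/2}$ in every direction. For small $\tau$ and a small ball this forces $\bm q=0$, which proves both uniqueness statements.

Now fix such a ball. At $\lambda=0$, Eq.~\eqref{N} shows that its ground states contain no phonons. They are therefore nondegenerate on the boundary, with $J=0$ at the pole nearer the origin and $J=m$ at the other. By Theorem~\ref{t1}(a), this remains true for small $\lambda$. Parts (b) and (c) of that theorem give the degeneracy and the Chern number.

The phonon-free component $\psi^{(0)}$ of a ground state obeys
\begin{equation}
[h(\bm P)-E]\psi^{(0)}=-\int_{\bm k}W_{\bm k}^\dag(\bm P)(\beta_{\bm k}\psi)^{(0)} .
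\label{vac}
\end{equation}
By Eq.~\eqref{N}, the right side is $O(\lambda^2)$ and $\|\psi^{(0)}\|^2=1-O(\lambda^2)$. The two values of $J$ at the degeneracy must thus be $0$ and $m$. Both diagonal entries of $h$ then equal $E+O(\lambda^2)$, which locates the node. The velocities converge by Theorem~\ref{t1}(a).

For (b), choose $\bm q$ with $e(\bm p_\chi+\bm q)+c_sq<E_{\rm W}$. At $\lambda=0$, a state with $n$ phonons of momentum $-\bm q/n$ has energy $e(\bm p_\chi+\bm q)+n\omega_{q/n}$, which is below $E_{\rm W}$ for large $n$. Continuity of $E$ and $e$ gives the first statement. The right side of Eq.~\eqref{vac} is $O(\lambda)$ by Eq.~\eqref{apriori}, which gives the second. \hfill$\square$

For a $p$-wave resonance the threshold is explicit. Let $|\mathcal F|\le1$, with $\mathcal F=1$ near $\alpha\bm p_\chi$. Reducing $|\Delta|$ can only raise $e$, and for $\mathcal F\equiv1$ we have $h(\bm p_\chi+\bm q)=E_{\rm W}+\bm q\cdot\nabla h+q^2/2\hat M$. The supremum defining $v_{\rm W}$ is therefore approached as $q\to0$, and equals the largest $|\langle\nabla h\rangle|$ over all spinors. With $v_\pm=(v_c\pm v_A)/2$, maximizing $\zeta^2(1-t^2)+(v_++v_-t)^2$ over $|t|\le1$ yields
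\begin{equation}
v_{\rm W}=\begin{cases}v_c,&\zeta^2\le v_cv_-,\\[3pt]
\zeta\sqrt{\dfrac{\zeta^2+v_cv_A}{\zeta^2-v_-^2}},&\zeta^2>v_cv_- .\end{cases}
\end{equation}
In the first regime, the nodes survive in the window
\begin{equation}
0<\delta<\frac{M_c}{2M_A}\,\mu_b .
\label{window}
\end{equation}
The $^6$Li-$^{52}$Cr example of Ref.~\cite{TNI} has $\zeta^2=0.025v_c^2$ and $v_cv_-\simeq0.45v_c^2$. It belongs to this regime and requires $\delta<0.052\mu_b$, whereas mean-field theory allows any $\delta>0$. Since $v_0$ and $v_1$ have the same sign, the surviving nodes are of type II~\cite{Soluyanov}.

{\it Arbitrary Feshbach coupling}---
Equation~\eqref{window} favors heavy impurities. For these, we can verify the hypotheses of Theorem~\ref{t1} without assuming weak fluctuations.

\begin{theorem}\label{t3}
Fix $0<v_*<c_s$, and take $k_\theta$ below a threshold independent of $g$ and $M_c$. For every $g$ there is a mass $M_*$ such that, for $M_c>M_*$, all $(\bm P,\delta)$ with $P\le M_cv_*$ are subsonic. For each such $\bm P$ on the axis, the ground state is nondegenerate with $J=0$ at large positive $\delta$, and with $J=m$ at large negative $\delta$. At some finite $\delta$, ground states with different $J$ are therefore exactly degenerate.
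\end{theorem}

{\it Proof.} Let $\bar n$ project onto the upper channel, that is, $\bar n=n_A$ for $\delta\ge0$ and $\bar n=1-n_A$ otherwise. A phonon-free trial state gives $E(\bm P)\le P^2/2M_c+\min(0,\delta)$. With $T_0=P^2/2M_c+B$, Eq.~\eqref{apriori} implies, for every $\bm P'$,
\begin{equation}
H(\bm P')-E(\bm P)\ge\tfrac12H_f+\hat p'^{\,2}/2\hat M+|\delta|\bar n-T_0 .
\label{heavy}
\end{equation}
Wherever $E(\bm P')\le E(\bm P)$, a minimizing sequence at $\bm P'$ thus has $|\langle\hat{\bm v}\rangle|\le v_{\max}+o(1)$, with
\begin{equation}
v_{\max}=\sqrt{2T_0/M_c}+\sup|\nabla\Delta|+2\sqrt{2T_0\Sigma'} .
\end{equation}
Here $\Sigma'=\int_{\bm k}\sup_{\bm p}\|\nabla_{\bm p}W_{\bm k}\|^2/\omega_k$. By Eq.~\eqref{taylor}, $E$ increases with slope at most $v_{\max}$ at all such $\bm P'$. If $E(\bm P+\bm q)<E(\bm P)$, follow the segment from $\bm P+\bm q$ toward $\bm P$ until $E$ first reaches $E(\bm P)$. This gives $D(\bm q)\le v_{\max}$, and hence $v_{\rm L}\le v_{\max}$.

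Both $\Delta$ and $W$ depend on $\bm p$ only through $\alpha\bm p$, with bounds uniform as $M_c\to\infty$. Thus $B=O(1)$, $\nabla\Delta=O(M_c^{-1})$, and $\Sigma'=O(M_c^{-2})$. It follows that $v_{\max}\le v_*+O(M_c^{-1/2})$, uniformly in $\delta$. For large $M_c$ we have $\gamma\ge\gamma_*\equiv(1-v_*/c_s)/2$.

Now let $|\delta|\to\infty$. For a normalized ground state, Eq.~\eqref{heavy} gives $\|\bar n\psi\|^2\le T_0/|\delta|$. Taking its expectation value at $\bm P'=\bm P-\bm k$ in a vector $R_{\bm k}y$ gives
\begin{equation}
|\delta|\,\|\bar nR_{\bm k}\|^2\le(\gamma_*\omega_k)^{-1}+T_0(\gamma_*\omega_k)^{-2}.
\end{equation}
By dominated convergence, only the diagonal element of $W$ in the lower channel contributes to Eq.~\eqref{pull} in the limit. Equation~\eqref{W} gives $W^{cc}=0$ and $|W^{AA}|\le s_k\omega_k(2+\Lambda/M_bc_s)$. Therefore
\begin{equation}
\limsup_{|\delta|\to\infty}\langle N\rangle\le\gamma_*^{-2}\Big(2+\frac{\Lambda}{M_bc_s}\Big)^2\int_{\bm k}s_k^2 .
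\end{equation}
The right side is independent of $g$ and $M_c$, and is less than one for small $k_\theta$. Every ground state then overlaps the phonon-free state of the lower channel. Hence $\dim\mathcal G=1$, and $J$ has the stated value. Theorem~\ref{t1}(b) completes the proof. \hfill$\square$

{\it Berry phase and anomalous Hall transport}---
Consider a nondegenerate subsonic ground state off the axis. Differentiating Eq.~\eqref{pull} in the azimuth of $\bm k$ again gives a function bounded by $Cw_k/\omega_k$. Thus $\langle|J|\rangle$ is finite, and $\langle J\rangle$ is continuous by dominated convergence. By Eq.~\eqref{sym}, the exact Berry phase around a circle coaxial with $z$ is
\begin{equation}
-\lim_{n\to\infty}n\arg\langle e^{-2\pi iJ/n}\rangle=2\pi\langle J\rangle .
\label{berry}
\end{equation}
The Berry flux through a coaxial annulus is $2\pi$ times the difference of $\langle J\rangle$ between its edges.

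If one adopts the semiclassical equation $\dot{\bm r}=\nabla E-\bm F\times\bm\Omega$~\cite{Xiao}, a weak force along $z$ displaces the polaron azimuthally by the change of $\langle J\rangle$ divided by $P_\perp$. This expresses angular momentum conservation, as in the Hall effect of light~\cite{Onoda}. For an adiabatic passage close to a node, the displacement has magnitude approaching $m/P_\perp$, regardless of the phonon dressing.

Equation~\eqref{berry} also gives the mean-field Hall conductivity of fermionic impurities, $\sigma_{yx}=\sum_\pm\int_{\bm p}\Omega_z^\pm f_\pm$, where $f_\pm$ are the band occupations~\cite{TNI}. We take zero temperature, place the chemical potential at $E_{\rm W}$, and assume $\mathcal F(\alpha\bm p)\ne0$ on the sphere $p=p_{\rm W}$. The diagonal entries of $h-E_{\rm W}$ are $x/2M_c$ and $x/2M_A$, with $x=p^2-p_{\rm W}^2$. On the Fermi surface their product equals $|\Delta|^2$, so that everywhere on it except at the nodes
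\begin{equation}
\langle n_A\rangle=M_A/(M_A+M_c).
\end{equation}
In a plane of fixed $p_z$, occupied annuli consequently carry no flux. Occupied disks occur only for $|p_z|<p_{\rm W}$, one in each band, with $\langle n_A\rangle=0$ and $1$ at their centers. Their total flux is $2\pi m(M_A-M_c)/(M_A+M_c)$. Integrating over $p_z$ gives
\begin{equation}
\sigma_{yx}=m\,\frac{p_{\rm W}}{2\pi^2}\,\frac{M_b}{M_b+2M_c},
\end{equation}
independently of $g$ and of the form factor. For $m=1$, the value $p_{\rm W}/2\pi^2$ stated in Ref.~\cite{TNI} is recovered only as $M_c/M_b\to0$. The correction factor is $13/16$ for $^6$Li-$^{52}$Cr and $1/3$ for equal masses. It is the inverse tilt $v_-/v_+$, in line with the known sensitivity of type-II nodes to their tilt~\cite{Zyuzin}.

{\it Summary}---
We have shown that Weyl nodes can be exact degeneracies of a Bose polaron dressed by gapless phonons. Landau's criterion takes over the role of a spectral gap, and the angular momentum of the molecule fixes the monopole charge. For weak fluctuations, this selects a finite window of detunings. For heavy impurities, a crossing persists at any Feshbach coupling.

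Several questions remain. The thresholds $\lambda_0$ and $M_*$ depend on the cutoffs, and we have not evaluated them for specific mixtures. Theorem~\ref{t3} does not establish that the crossing is isolated or conical, and for $m\ge2$ Theorem~\ref{t2} does not exclude further degeneracies off the axis. It would also be interesting to include phonon-phonon interactions, thermal phonons, and the many-body corrections to $\sigma_{yx}$.

\end{document}
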